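\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{BCP}{Theorem (Benedek, Calder\'on and Panzone)}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Ball averages and Sobolev spaces:\\ a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alabern, Mateu and Verdera which describes $W^{\alpha,p}(\Rn)$, for all $\alpha>0$ and $1<p<\infty$, by a square function of ball averages. The kernel of this square function turns out to be a difference of two integrable radially decreasing functions, and for such functions H\"ormander's condition takes a few lines. No derivative of the kernel is estimated, and the relative size of $\alpha$ and $n$ plays no role.
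\end{abstract}

\section{Introduction}

Let $\alpha>0$ and $1<p<\infty$. The Sobolev space $W^{\alpha,p}$ is the set of $f\in L^p=L^p(\Rn)$ with $(-\Delta)^{\alpha/2}f\in L^p$, where $(-\Delta)^{\alpha/2}$ is the operator with Fourier multiplier $|\xi|^\alpha$. Alabern, Mateu and Verdera \cite{AMV} showed that membership in this space can be read off from the means $f_{B(x,t)}$ of $f$ over balls. At order one, for example, a function $f\in L^p$ lies in $W^{1,p}$ exactly when
\[
x\longmapsto\left(\int_0^\infty |f_{B(x,t)}-f(x)|^2\,\frac{dt}{t^3}\right)^{1/2}
\]
lies in $L^p$.

From order two on, correction terms have to be subtracted. Let $N\ge0$ be the integer with $2N\le\alpha<2N+2$. For $f,g_1,\dots,g_N\in L^p$, let $R_t(x)$ be the mean over $y\in B(x,t)$ of
\[
f(y)-f(x)-\sum_{j=1}^N g_j(x)\,|y-x|^{2j},
\]
with the convention that $g_N(x)$ is replaced by $(g_N)_{B(x,t)}$ when $\alpha=2N$. Put
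\[
S_\alpha(f,g_1,\dots,g_N)(x)=\left(\int_0^\infty|R_t(x)|^2\,\frac{dt}{t^{2\alpha+1}}\right)^{1/2},
\qquad L_j=\Delta^j(|x|^{2j}).
\]
The purpose of this paper is to reprove the main result of \cite{AMV}, which is Theorem 3 there.

\begin{theorem}[Alabern, Mateu and Verdera]\label{main}
For $\alpha>0$ and $1<p<\infty$ the following two statements are equivalent.

(1) $f\in W^{\alpha,p}$.

(2) $f\in L^p$, and $S_\alpha(f,g_1,\dots,g_N)\in L^p$ for some $g_1,\dots,g_N\in L^p$.

Under (1) the functions $g_j=\Delta^jf/L_j$ satisfy (2), and no other choice does, up to null sets. Moreover, with constants depending only on $n$, $\alpha$ and $p$,
\[
\|S_\alpha(f,g_1,\dots,g_N)\|_p\simeq\|(-\Delta)^{\alpha/2}f\|_p .
\]
\end{theorem}

Theorems 1 and 2 of \cite{AMV} are the cases $\alpha=1$ and $\alpha=2$. For the first one, recall that $\|(-\Delta)^{1/2}f\|_p\simeq\|\nabla f\|_p$ by the boundedness of the Riesz transforms.

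The proof in \cite{AMV} regards $S_\alpha$ as the norm of a vector valued singular integral acting on $(-\Delta)^{\alpha/2}f$. Most of the work goes into H\"ormander's condition. It is checked from explicit formulas for the fundamental solution of $(-\Delta)^{\alpha/2}$, with separate arguments for several ranges of $t$ and of $\alpha-n$. We keep the singular integral and replace this verification.

Call a function on $\Rn\setminus\{0\}$ a \emph{bell} if it is non-negative, integrable, radial and non-increasing in $|x|$. Let $u$ be a bell, $u_t(x)=t^{-n}u(x/t)$ and $|x|\le|z|$. Then $u_t(x)-u_t(z)$ is non-negative for every $t$, so its norm in $L^1(dt/t)$ can be computed exactly. Together with a trivial bound in $L^\infty$, this gives H\"ormander's condition in $L^2(dt/t)$. It is therefore enough to write the kernel of $S_\alpha$ as a difference of two bells.

The case $\alpha=2$ shows why this is possible. Let $\chi$ be the uniform probability density on the unit ball. By Newton's theorem, the equation $\Delta\rho=\chi-\delta$ is solved by a compactly supported bell $\rho$. Hence, for $g_1=\Delta f/2n$,
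\[
t^{-2}R_t=\Big(\rho-\frac{\chi}{2n+4}\Big)_t*\Delta f .
\]
Iterating the construction gives all even orders. The other orders follow because a fractional power of $-\Delta$ is an integral of resolvents, whose kernels are again bells. The sufficiency of (2) is then obtained by testing against Schwartz functions, with no regularization or weak compactness.

Several other proofs cover parts of the theorem. As noted in \cite{AMV}, the range $0<\alpha<2$ is contained in earlier work of Wheeden \cite{W}. Haj\l asz and Liu \cite{HL} simplified the case $\alpha=1$ by reducing it to bounds for Marcinkiewicz integrals of $\nabla f$. Sato treated $0<\alpha<2$ with weights in \cite{S2}, order two in \cite{S3}, and averaging kernels with vanishing moments for $0<\alpha<n$ in \cite{S4}. His approach is the closest to ours. It rests on his theorem \cite{S1} on Littlewood--Paley functions whose rough kernel has an integrable radially decreasing \emph{majorant}. Having an exact decomposition into bells lets us do without that theorem, without Littlewood--Paley decompositions, and without size estimates for Riesz potentials. Related characterizations of Triebel--Lizorkin spaces were given by Yang, Yuan and Zhou \cite{YYZ} for $\alpha$ not an even integer, and by Fan and Zhao \cite{FZ}, who also simplify earlier proofs.

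The tools we use are classical. The scheme consisting of Plancherel's theorem, vector valued singular integrals and polarization is that of \cite{AMV}, where the case $u=\chi$ of Lemma \ref{horm} below also appears. Lemma \ref{conv} is a well known fact on unimodal densities (compare \cite{A}). Lemma \ref{pizz} is Pizzetti's formula with an integral remainder (see \cite[Chapter IV]{CH}, and \cite{CHL} for a recent treatment). Lemma \ref{frac} is Balakrishnan's formula \cite{B}. All four are proved here. What we have not seen before is the decomposition of the kernel into bells and its use for H\"ormander's condition. Apart from basic real and Fourier analysis, the proof quotes one result, the theorem of Benedek, Calder\'on and Panzone that \cite{AMV} also quotes.

Section 2 contains the whole proof, and Section 3 a few comments on it.

Throughout, $q$ is the exponent conjugate to $p$, and $\varphi$ is a Schwartz function. We write $\ip{u}{v}=\int uv$, $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$, $\omega=|B(0,1)|$ and $\delta$ for the Dirac mass at the origin. The subscripts $s$ and $t$ on a kernel denote dilation, as above. We abbreviate $\Lambda=(-\Delta)^{\alpha/2}$. For $f\in L^p$ the distribution $\Lambda f$ is defined, as in \cite{AMV}, by $\ip{\Lambda f}{\varphi}=\ip{f}{\Lambda\varphi}$. That $\Lambda\varphi\in L^q$ is checked after Lemma \ref{frac}.

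\section{Proof of Theorem \ref{main}}

Let $M_j=\int|x|^{2j}\chi(x)\,dx$. Then
\begin{equation}\label{R}
R_t=\chi_t*f-f-\sum_{j=1}^N M_j\,t^{2j}g_j ,
\end{equation}
with $\chi_t*g_N$ in place of $g_N$ when $\alpha=2N$. We write $E_tf$ for the right hand side of \eqref{R} with $g_j=\Delta^jf/L_j$. Thus $E_t$ is convolution with a compactly supported radial distribution, and it acts on all tempered distributions.

\subsection{Three lemmas on bells}

Dilates of bells are bells. So are sums and integrals of bells with non-negative coefficients, as long as the total mass is finite.

\begin{lemma}\label{conv}
The convolution of two bells is a bell.
\end{lemma}

\begin{proof}
The sets $\{u>\lambda\}$ of a bell $u$ are balls centered at the origin, so it suffices to consider the indicators of two such balls $B$ and $B'$. Their convolution is radial, and its value at $re_1$ is $|B\cap(re_1+B')|$. Each line parallel to $e_1$ meets $B$ and $re_1+B'$ in intervals, possibly empty, whose lengths do not depend on $r$ and whose midpoints are at distance $r$. The overlap of these intervals does not increase with $r$.
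\end{proof}

\begin{lemma}\label{pizz}
There are compactly supported bells $\rho_0=\chi,\rho_1,\rho_2,\dots$, continuous off the origin except for $\rho_0$, such that
\begin{equation}\label{rec}
\Delta\rho_{k+1}=\rho_k-c_k\delta,\qquad c_k:=\int\rho_k=\frac{M_k}{L_k}.
\end{equation}
Consequently, for $k\ge1$,
\begin{equation}\label{exp}
\chi=\sum_{j=0}^{k-1}c_j\Delta^j\delta+\Delta^k\rho_k .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\rho_k$ is a bell vanishing for $|x|>1$. Set
\[
m(r)=\int_{|y|>r}\rho_k(y)\,dy,\qquad
\rho_{k+1}(x)=\int_{|x|}^\infty\frac{m(r)}{n\omega r^{n-1}}\,dr .
\]
This is a bell, of mass $\frac1n\int_0^1 r\,m(r)\,dr$. It is continuous off the origin and vanishes for $|x|>1$. Let $\Phi(r)$ be the mean of $\varphi$ on the sphere $|x|=r$. The divergence theorem gives $\int_{B(0,r)}\Delta\varphi=n\omega r^{n-1}\Phi'(r)$. Using Fubini's theorem twice, we get
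\[
\ip{\rho_{k+1}}{\Delta\varphi}=\int_0^1m(r)\Phi'(r)\,dr
=\int\rho_k(y)\big(\Phi(|y|)-\varphi(0)\big)\,dy
=\ip{\rho_k}{\varphi}-c_k\varphi(0).
\]
This is the equation in \eqref{rec}, and \eqref{exp} follows by induction. Finally, \eqref{exp} with $k=j+1$, tested against $|x|^{2j}$, reads $M_j=c_jL_j$.
\end{proof}

Let $b$ be the kernel of $(1-\Delta)^{-1}$. Since
\[
\hat b(\xi)=\frac1{1+|\xi|^2}=\int_0^\infty e^{-r}e^{-r|\xi|^2}\,dr ,
\]
$b$ is an average of Gaussian densities, hence a bell of mass $1$.

\begin{lemma}\label{frac}
Let $0<\beta<2$, and let $u\in L^1$ be such that $\mu=-\Delta u$ is a finite measure. For a constant $\gamma=\gamma(\beta)>0$, the integrable function
\begin{equation}\label{bal}
\gamma\int_0^1 (b_s*\mu)\,s^{1-\beta}\,ds+\gamma\int_1^\infty(u-b_s*u)\,s^{-1-\beta}\,ds
\end{equation}
has Fourier transform $|\xi|^\beta\hat u(\xi)$.
\end{lemma}

\begin{proof}
Both integrals converge absolutely in $L^1$, because $\|b_s\|_1=1$. The Fourier transform of \eqref{bal} is
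\[
\gamma\,\hat u(\xi)\int_0^\infty\frac{|\xi|^2}{1+s^2|\xi|^2}\,s^{1-\beta}\,ds
=\gamma\,\hat u(\xi)\,|\xi|^\beta\int_0^\infty\frac{s^{1-\beta}}{1+s^2}\,ds .
\]
Take for $\gamma$ the reciprocal of the last integral.
\end{proof}

If $u$ is a Schwartz function, \eqref{bal} also converges in $L^q$. With $u=(-\Delta)^N\varphi$ and $\beta=\alpha-2N$, this shows that $\Lambda\varphi\in L^q$ when $\alpha>2N$. When $\alpha=2N$, $\Lambda\varphi$ is a Schwartz function.

\subsection{The kernel}

We claim that there is a difference of two bells $\psi$ such that
\begin{equation}\label{key}
E_t\varphi=t^\alpha\,\psi_t*\Lambda\varphi,\qquad t>0 .
\end{equation}
The multiplier of $E_t$ is $e(t\xi)$, where $e$ is the multiplier of $E_1$. So what we need is $e(\xi)=|\xi|^\alpha\hat\psi(\xi)$.

If $\alpha=2N$, then \eqref{exp} with $k=N$ gives $e=(-|\xi|^2)^N(\hat\rho_N-c_N\hat\chi)$, and we take
\begin{equation}\label{even}
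\psi=(-1)^N(\rho_N-c_N\chi).
\end{equation}

If $\alpha>2N$, then \eqref{exp} with $k=N+1$ gives $e=(-|\xi|^2)^{N+1}\hat\rho_{N+1}$. Hence we need
\begin{equation}\label{noneven}
\hat\psi(\xi)=(-1)^{N+1}|\xi|^\beta\hat\rho_{N+1}(\xi),\qquad \beta=2N+2-\alpha\in(0,2).
\end{equation}
Apply Lemma \ref{frac} to $u=\rho_{N+1}$, for which $\mu=c_N\delta-\rho_N$. It shows that \eqref{noneven} holds with $\psi=(-1)^{N+1}\gamma\,(v-w)$, where
\begin{align*}
v&=\int_0^1c_N\,b_s\;s^{1-\beta}\,ds+\int_1^\infty\rho_{N+1}\;s^{-1-\beta}\,ds,\\
w&=\int_0^1(b_s*\rho_N)\,s^{1-\beta}\,ds+\int_1^\infty(b_s*\rho_{N+1})\,s^{-1-\beta}\,ds .
\end{align*}
By Lemma \ref{conv}, each of the four integrands is a bell whose mass does not depend on $s$, multiplied by an integrable power of $s$. So $v$ and $w$ are bells, and the claim is proved.

In both cases $\psi$ is real, radial and integrable. Its Littlewood--Paley function is
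\[
Gh(x)=\left(\int_0^\infty|\psi_t*h(x)|^2\,\frac{dt}{t}\right)^{1/2}.
\]

\subsection{The case \boldmath$p=2$}

The number $\kappa=\int_0^\infty|\hat\psi(t\xi)|^2\,dt/t$ is the same for all $\xi\ne0$. Let us check that $0<\kappa<\infty$. We use \eqref{rec} in the form
\[
|\xi|^2\hat\rho_{k+1}=c_k-\hat\rho_k ,
\]
which implies that $\hat\rho_k=c_k+O(|\xi|^2)$ and $\hat\rho_{k+1}=O(|\xi|^{-2})$.

If $\alpha>2N$, then \eqref{noneven} gives $|\hat\psi(\xi)|\le C\min(|\xi|^\beta,|\xi|^{\beta-2})$, so $\kappa<\infty$. Also $\psi\neq0$, because $\hat\rho_{N+1}(0)=c_{N+1}>0$.

If $\alpha=2N$, then $N\ge1$, and \eqref{even} gives $|\hat\psi(\xi)|\le C\min(|\xi|^2,|\xi|^{-1})$, so again $\kappa<\infty$. Here we used $\hat\chi(\xi)=O(|\xi|^{-1})$, which one sees by integrating first along the chords parallel to $\xi$. Also $\psi\ne0$, because $\chi$ jumps on the unit sphere and $\rho_N$ does not.

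Since $\hat\psi$ is radial and not identically zero, $\kappa>0$. Plancherel's theorem now gives $\|Gh\|_2^2=\kappa\|h\|_2^2$ and, for $f,h\in L^2$,
\begin{equation}\label{pol}
\kappa\,\ip{f}{h}=\int_0^\infty\ip{\psi_t*f}{\psi_t*h}\,\frac{dt}{t}.
\end{equation}

\subsection{H\"ormander's condition}

We quote the following from \cite{BCP}; see also \cite[Chapter V, Theorem 3.4]{GR}.

\begin{BCP}
Let $H$ be a separable Hilbert space and $T:L^2(\Rn)\to L^2(\Rn,H)$ a bounded linear operator. Let $K:\Rn\setminus\{0\}\to H$ be locally integrable, and suppose that $Th(x)=\int K(x-y)h(y)\,dy$ for every bounded compactly supported $h$ and almost every $x$ outside its support. If
\[
\sup_{y\ne0}\int_{|x|\ge2|y|}\|K(x-y)-K(x)\|_H\,dx<\infty ,
\]
then $\|Th\|_{L^p(\Rn,H)}\le C_p\|h\|_p$ for all such $h$ and $1<p<\infty$.
\end{BCP}

We apply it with $H=L^2((0,\infty),dt/t)$, $Th(x)=(\psi_t*h(x))_{t>0}$ and $K(x)=(\psi_t(x))_{t>0}$, so that $\|Th(x)\|_H=Gh(x)$.

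\begin{lemma}\label{horm}
If $u$ is a bell and $0<|x|\le|z|$, then
\[
\int_0^\infty|u_t(x)-u_t(z)|^2\,\frac{dt}{t}
\le\frac{\|u\|_1^2}{n\omega^2}\,\frac1{|x|^n}\left(\frac1{|x|^n}-\frac1{|z|^n}\right).
\]
\end{lemma}

\begin{proof}
By monotonicity, $0\le u_t(x)-u_t(z)\le u_t(x)\le\|u\|_1/(\omega|x|^n)$. The substitution $r=|x|/t$ gives $\int_0^\infty u_t(x)\,dt/t=\|u\|_1/(n\omega|x|^n)$, and likewise for $z$. Bound one factor of the square by the first estimate and integrate the other.
\end{proof}

Apply the lemma to the two bells that make up $\psi$. Letting $|z|\to\infty$ gives $\|K(x)\|_H\le C|x|^{-n}$. Thus $K$ is locally integrable off the origin and, by Fubini's theorem, represents $T$ as required. If $|x|\ge2|y|$, then $|x|$ and $|x-y|$ are both at least $|x|/2$ and differ by at most $|y|$. The lemma therefore gives
\begin{equation}\label{reg}
\|K(x-y)-K(x)\|_H\le C\,\frac{|y|^{1/2}}{|x|^{n+1/2}},\qquad|x|\ge2|y|,
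\end{equation}
and H\"ormander's condition follows. We conclude that
\begin{equation}\label{Lp}
\|Gh\|_p\le C\|h\|_p,\qquad h\in L^p,\quad 1<p<\infty .
\end{equation}
The passage from bounded compactly supported functions to all of $L^p$ is by Fatou's lemma, since $\|\psi_t*h\|_p\le\|\psi\|_1\|h\|_p$ for every $t$.

The right hand side of \eqref{pol} is at most $\|Gf\|_p\|Gh\|_q$ in absolute value. By \eqref{Lp} and density, \eqref{pol} therefore holds for all $f\in L^p$ and $h\in L^q$.

\subsection{The necessary condition}

Let $f\in W^{\alpha,p}$ and $h=\Lambda f\in L^p$. Apply the identity $\ip{f}{\Lambda\varphi}=\ip{h}{\varphi}$ to the translates of $\varphi$ and integrate against $\psi_t$. This gives $\ip{f}{\psi_t*\Lambda\varphi}=\ip{h}{\psi_t*\varphi}$. By \eqref{key}, and because the kernels are even,
\begin{equation}\label{Ef}
E_tf=t^\alpha\,\psi_t*h,\qquad t>0 .
\end{equation}
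In particular $E_tf\in L^p$.

It follows that $\Delta^jf\in L^p$ for $1\le j\le N$. Indeed, if $\alpha>2N$, then $\sum_{j=1}^Nc_jt^{2j}\Delta^jf\in L^p$ for every $t>0$. Taking $N$ distinct values of $t$ and solving the Vandermonde system, we find that each term is in $L^p$. If $\alpha=2N$, then $\Delta^Nf=\pm h\in L^p$, and the same argument applies to the terms with $j<N$.

We may thus take $g_j=\Delta^jf/L_j$, so that $R_t=E_tf$. By \eqref{Ef} and Fubini's theorem, $S_\alpha(f,g_1,\dots,g_N)=Gh$ almost everywhere. Now \eqref{Lp} gives (2), together with
\begin{equation}\label{upper}
\|S_\alpha(f,g_1,\dots,g_N)\|_p\le C\|\Lambda f\|_p .
\end{equation}

\subsection{The sufficient condition}

Let $f,g_1,\dots,g_N\in L^p$, and suppose that $S=S_\alpha(f,g_1,\dots,g_N)\in L^p$.

We first identify the $g_j$. By Minkowski's integral inequality,
\begin{equation}\label{mink}
\left(\int_0^\infty|\ip{R_t}{\varphi}|^2\,\frac{dt}{t^{2\alpha+1}}\right)^{1/2}\le\int S\,|\varphi|<\infty .
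\end{equation}
By \eqref{exp}, $\chi_t*\varphi=\sum_{j<k}c_jt^{2j}\Delta^j\varphi+O(t^{2k})$ in $L^q$. We use this in \eqref{R} with $k=N+1$ for the term $\chi_t*f$ and, if $\alpha=2N$, with $k=1$ for the term $\chi_t*g_N$. The result is
\[
\ip{R_t}{\varphi}=\sum_{j=1}^NM_j\,t^{2j}\,\Big\langle\frac{\Delta^jf}{L_j}-g_j,\varphi\Big\rangle+O(t^{2N+2}),\qquad t\to0 .
\]
Every exponent $2j$ in the sum is at most $\alpha$. If some coefficient were non-zero, we would have $|\ip{R_t}{\varphi}|\ge c\,t^\alpha$ for small $t$, with $c>0$, contradicting \eqref{mink}. Hence $g_j=\Delta^jf/L_j$ for all $j$, and $R_t=E_tf$.

Thus $\ip{f}{E_t\varphi}=\ip{R_t}{\varphi}$. Averaging over translates as before, we get $\ip{\psi_t*f}{E_t\varphi}=\ip{R_t}{\psi_t*\varphi}$. Now take $h=\Lambda\varphi\in L^q$ in \eqref{pol} and use \eqref{key}:
\[
\kappa\,\ip{f}{\Lambda\varphi}
=\int_0^\infty\ip{\psi_t*f}{E_t\varphi}\,\frac{dt}{t^{\alpha+1}}
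=\int_0^\infty\ip{t^{-\alpha}R_t}{\psi_t*\varphi}\,\frac{dt}{t}.
\]
The Cauchy--Schwarz inequality in $t$, H\"older's inequality in $x$ and \eqref{Lp} with exponent $q$ give
\[
\kappa\,|\ip{f}{\Lambda\varphi}|\le\|S\|_p\,\|G\varphi\|_q\le C\|S\|_p\,\|\varphi\|_q .
\]
By duality, $\Lambda f\in L^p$ and $\|\Lambda f\|_p\le C\|S\|_p$. Together with \eqref{upper}, this proves Theorem \ref{main}. \qed

\section{Final remarks}

The only case distinction in the proof is whether $\alpha$ is an even integer, and it is already present in the definition of $S_\alpha$. Formula \eqref{even} shows why it must be there. If $g_N$ were not averaged when $\alpha=2N$, the kernel would be $(-1)^N(\rho_N-c_N\delta)$. Its Fourier transform does not tend to zero at infinity, so $\kappa$ would be infinite.

Estimate \eqref{reg} holds with the exponent $1/2$ for every $\alpha$ and $n$. The exponents found in \cite{AMV} depend on the case, and for $\alpha<1$ one of them is $\alpha/n$.

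The statement of Theorem \ref{main} involves only distances and means, which led the authors of \cite{AMV} to propose it as a definition of Sobolev spaces on metric measure spaces. Our proof uses Euclidean convolutions and dilations throughout, and does not address the questions they raise in that setting.

\end{document}
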